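\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}

\title{Self embeddings of Bedford-McMullen carpets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom and Hochman showed that a non-product Bedford-McMullen carpet with multiplicatively independent exponents is mapped into itself by no similarities other than axis-parallel reflections and their compositions. We give a short proof which needs no tangent sets, projection theorems or commensurability theorems. Any other similarity would produce a copy of a coordinate projection of the carpet inside a horizontal slice of smaller dimension. The same tools prove their theorem on product carpets, and one further argument removes the independence assumption in the non-product case.
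\end{abstract}

\tableofcontents

\section{Introduction}

A fractal built by a recursive rule is mapped into itself by the maps used to build it, and one expects it to have few other self-embeddings. The model for such statements is the theorem of Furstenberg \cite{Fur} that no infinite proper closed subset of the circle is invariant under multiplication by two multiplicatively independent integers. For self-similar sets, the work of Feng and Wang \cite{FW}, Elekes, Keleti and M\'ath\'e \cite{EKM}, and Feng, Huang and Rao \cite{FHR} shows that, under various hypotheses, the ratio of an embedding is arithmetically tied to the ratios in the construction.

This paper concerns the self-affine carpets of Bedford and McMullen. Given distinct integers $m,n\geq 2$, called the exponents, and a non-empty digit set $\Gamma\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, the associated carpet is
\[
F=\Big\{\Big(\sum_{k\geq1}\frac{u_k}{m^k},\ \sum_{k\geq1}\frac{v_k}{n^k}\Big)\;:\;(u_k,v_k)\in\Gamma\Big\}.
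\]
The exponents are multiplicatively independent if $\log m/\log n\notin\QQ$. Our purpose is to give a simple proof of the main theorem of Algom and Hochman \cite{AH}.

\begin{theorem}\label{thm:main}
Suppose that the exponents of $F$ are multiplicatively independent and that $F$ is not a product set. If $g$ is a similarity and $g(F)\subseteq F$, then $g$ is the identity, a reflection in a horizontal or vertical line, or a composition of two such reflections. In particular, $g$ is an isometry.
\end{theorem}

Some products, such as the unit square, must clearly be excluded. For products of two Cantor sets Algom and Hochman proved a companion result, which we also recover.

\begin{theorem}\label{thm:product}
Suppose that the exponents of $F$ are multiplicatively independent and that $F=X\times Y$, where both factors have dimension in $(0,1)$. If $g$ is an invertible affine map and $g(F)\subseteq F$, then the linear part of $g$ is $\diag(a,d)$, where $|a|$ is a rational power of $m$ and $|d|$ is a rational power of $n$. If $g$ is a similarity, the conclusion of Theorem \ref{thm:main} holds.
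\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{AH} describes the tangent sets of $F$ at every point. It applies to them the projection theorem of Peres and Shmerkin \cite{PS} and Hochman and Shmerkin \cite{HS} to show that the linear part of $g$ is diagonal. Contractions are then excluded in three cases, using the commensurability theorem of \cite{FW} and an analysis of translation parts. Xiao \cite{Xiao} later showed without tangent sets, and for all $m\neq n$, that the linear part is diagonal or anti-diagonal. Recently Hu, Ruan and Xiao \cite{HRX} treated the more general situation in which $F\cap g(F)$ has positive self-affine measure, using density points, limits of approximate squares, and theorems from \cite{FW} and \cite{Shm}. Their results \cite[Theorems 1.4 and 1.6, Remark 1.5]{HRX} imply the following extension, for which our method also gives a short proof.

\begin{theorem}\label{thm:dependent}
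Theorem \ref{thm:main} holds for any two distinct exponents.
\end{theorem}

Our argument works modulo $\ZZ^2$. Assume $m>n$, let $A=\diag(m,n)$, and let $L$ be the linear part of $g$. The set $F$ contains translates of $A^{-k}F$, and $A$ maps $F+\ZZ^2$ into itself. So $F+\ZZ^2$ contains a translate of $A^jLA^{-k}F$ for all $j,k\geq0$. We arrange for such matrices to converge to one whose second row vanishes. This places a copy of a coordinate projection of $F$ inside a \emph{single horizontal slice}: the projection to the $y$-axis when $L$ is not diagonal, and the projection to the $x$-axis when $g$ is a contracting homothety. Moreover, we can steer the height of this slice to a point whose digits cycle through all the rows of $\Gamma$, and the slice there is too small. Apart from basic properties of Hausdorff dimension, we use only the dimension formula for deleted-digit sets and the density of orbits of irrational rotations.

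Several ingredients have precedents. Rescaling an embedding on both sides to obtain all dilations of a Cantor set is a device of \cite{FHR}. Lemma \ref{lem:dilation} rests on an explicit instance of Glasner's theorem \cite{Gla} that infinite subsets of the circle have almost dense dilations. In \cite{AH} it is shown, by way of tangent sets, that a contraction forces \emph{some} horizontal slice to have the dimension of the projection to the $x$-axis, and a horizontal segment is used there to reach points with prescribed digits. The unequal expansion of $A$ is used to flatten oblique segments in \cite{Xiao}, and $A$ is applied to images of small cylinders in \cite{HRX}. The simplification here comes from passing to rank one limits at a prescribed height, which handles both halves of the theorem.

\medskip
\textbf{Organization} Section \ref{sec:prelim} fixes notation. Sections \ref{sec:dilation} and \ref{sec:slices} contain the three lemmas on which the proof rests. Theorem \ref{thm:product} is proved in Section \ref{sec:product}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:dependent} in Section \ref{sec:dependent}. The proof of Theorem \ref{thm:main} does not use Sections \ref{sec:product} or \ref{sec:dependent}.

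\section{Preliminaries and notation}\label{sec:prelim}

We write $\dim$ for Hausdorff dimension and $P_1,P_2$ for the coordinate projections of $\RR^2$. If $0<\beta<1<q$ and $\log\beta/\log q\notin\QQ$, then every $r>0$ is a limit of numbers $q^j\beta^k$ with integers $j,k\to\infty$. This is the density of orbits of an irrational rotation.

\subsection{Deleted-digit sets}

For an integer $q\geq2$ and a non-empty set $\Lambda\subseteq\{0,\dots,q-1\}$, let
\[
D(\Lambda,q)=\Big\{\sum_{k\geq1}u_kq^{-k}\;:\;u_k\in\Lambda\Big\}.
\]
This deleted-digit set $K$ is compact and has dimension $\log|\Lambda|/\log q$ \cite{Hut}. It contains a translate of $q^{-k}K$ for every $k\geq0$, and multiplication by $q$ maps $K+\ZZ$ into itself.

\subsection{Bedford-McMullen carpets}

After exchanging the axes if necessary, we assume throughout that $m>n$. With $A=\diag(m,n)$, the carpet $F$ consists of the sums $\sum_{k\geq1}A^{-k}\gamma_k$ with digits $\gamma_k\in\Gamma$. Put $I=P_1\Gamma$ and $J=P_2\Gamma$, so that
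\[
X:=P_1F=D(I,m),\qquad Y:=P_2F=D(J,n).
\]
The rows of $\Gamma$ are the non-empty sets $\Gamma_v=\{u:(u,v)\in\Gamma\}\subseteq I$, for $v\in J$. Finally, let
\[
\hF=F+\ZZ^2,\qquad \hF_y=\{x\in\RR:(x,y)\in\hF\}.
\]
The set $\hF$ is closed, and $A\hF\subseteq\hF$ because $A$ shifts digits. The slice $\hF_y$ depends only on $y\bmod1$.

\section{Dilations of deleted-digit sets}\label{sec:dilation}

\begin{Lemma}\label{lem:dilation}
Let $K=D(\Lambda,q)$ with $|\Lambda|\geq2$, and let $b\neq0$. Suppose that a closed $\ZZ^2$-periodic set $S\subseteq\RR^2$ contains a translate of $(rbK)\times\{0\}$ for every $r>0$. Then $S$ contains a horizontal line.
\end{Lemma}

\begin{proof}
Fix two digits $u<u+e$ of $\Lambda$. For $p\geq1$ put $N=q^p-1$ and $r=q^{pN}/(Ne|b|)$. For $0\leq i\leq N$, let $x_i\in K$ have the digit $u+e$ in positions $p,2p,\dots,ip$ and the digit $u$ elsewhere. Since $q^p\equiv1\bmod N$,
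\[
r|b|(x_i-x_{i-1})=\frac{q^{p(N-i)}}{N}\equiv\frac1N\pmod 1\qquad(1\leq i\leq N).
\]
Hence $S$ contains $z_p+(\frac1N\ZZ\times\{0\})$ for some $z_p$, which we may take in $[0,1]^2$. As $S$ is closed, it contains the horizontal line through any accumulation point of $(z_p)$.
\end{proof}

\section{Horizontal slices of carpets}\label{sec:slices}

\subsection{Rank one limits of self-embeddings}

\begin{Lemma}\label{lem:limit}
For $i\geq1$ let $g_i$ be an affine map with linear part $L_i$ and $g_i(F)\subseteq F$, let $y_i\in P_2g_i(F)$, and let $j_i,k_i\geq0$ be integers. Suppose that
\[
A^{j_i}L_iA^{-k_i}\to\begin{pmatrix}\lambda&\mu\\0&0\end{pmatrix}
\qquad\text{and}\qquad n^{j_i}y_i\to y\pmod1.
\]
Then $\hF_y$ contains a translate of $(\lambda P_1+\mu P_2)(F)$.
\end{Lemma}

\begin{proof}
Write $y_i=P_2g_i(f_i)$ with $f_i\in F$, and let $f_i'\in F$ be obtained by deleting the first $k_i$ digits of an expansion of $f_i$. Keeping those digits and varying the others shows that $f_i+A^{-k_i}(F-f_i')\subseteq F$. Applying $g_i$ and then $A^{j_i}$, we get
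\[
z_i+A^{j_i}L_iA^{-k_i}(F-f_i')\subseteq\hF,\qquad\text{where } z_i=A^{j_i}g_i(f_i).
\]
Along a subsequence $f_i'\to f'$ and $z_i\to z\bmod\ZZ^2$. Here $P_2z\equiv y\bmod 1$, because $P_2z_i=n^{j_i}y_i$. Since $\hF$ is closed and periodic, it contains $z+(\lambda P_1+\mu P_2)(F-f')\times\{0\}$.
\end{proof}

\subsection{A thin slice}

The next lemma is where the assumption that $F$ is not a product enters.

\begin{Lemma}\label{lem:thin}
If $F$ is not a product set, then $|J|\geq2$ and there is a point $y^*\in Y$ with the following properties.
\begin{enumerate}
\item $\dim\hF_{y^*}<\dim X$.
\item If $E\subseteq Y$ and $\dim E=\dim Y$, then for every $p\geq1$ there are $y\in E$ and $j\geq p$ such that $n^jy$ is within $n^{-p}$ of $y^*$ modulo $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Gamma\neq I\times J$, some row is a proper subset of $I$, and therefore $|J|\geq2$. Let $w$ be a word listing each element of $J$ once, and let $y^*$ have base-$n$ expansion $www\ldots$.

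(1) This expansion is not eventually constant, so $0<y^*<1$ and $y^*$ has no other expansion. Hence $\hF_{y^*}=C+\ZZ$, where $C$ is the set of numbers whose base-$m$ digits are drawn cyclically from the rows listed in $w$. Grouping digits in blocks of length $|J|$ shows that $C$ is a deleted-digit set in base $m^{|J|}$ with $\prod_{v\in J}|\Gamma_v|<|I|^{|J|}$ digits. So $\dim C<\dim X$.

(2) Let $N=2p|J|$ be the length of the word $w^{2p}$. The numbers having an expansion with digits in $J$ that avoids this word lie in a deleted-digit set in base $n^N$ with $|J|^N-1$ digits, whose dimension is less than $\dim Y$. So some $y\in E$ has an expansion containing $w^{2p}$. Let $j\geq p$ be the position at which the first half of this occurrence ends. Modulo $1$, the number $n^jy$ has an expansion beginning with $w^p$, as does $y^*$.
\end{proof}

\section{Product case: Proof of Theorem \ref{thm:product}}\label{sec:product}

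Lemma \ref{lem:dilation} yields the following form of the commensurability theorems of \cite{FW,FHR}.

\begin{Proposition}\label{prop:comm}
Let $K$ be a deleted-digit set with at least two digits, and let $K'$ be a deleted-digit set in base $q$ with $\dim K'<1$. Let $b\neq0$ and $\beta>0$. If $K'$ contains a translate of $b\beta^kK$ for every $k\geq0$, then $\log\beta/\log q\in\QQ$.
\end{Proposition}

\begin{proof}
Suppose not. Then $\beta\neq1$, so $\beta<1$ because $K'$ is bounded. The closed periodic set $K'+\ZZ$ contains a translate of $q^j\beta^kbK$ for all $j,k\geq0$, and the translations may be taken in $[0,1]$. Passing to limits, it contains a translate of $rbK$ for every $r>0$. Lemma \ref{lem:dilation}, applied to $(K'+\ZZ)\times\RR$, gives $K'+\ZZ=\RR$. This contradicts $\dim K'<1$.
\end{proof}

Now let $F=X\times Y$ and $g$ be as in Theorem \ref{thm:product}, and let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the linear part of $g$. Varying one coordinate at a time, we see that $X$ contains translates of $aX$ and $bY$, and $Y$ contains translates of $cX$ and $dY$.

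In particular $X$ contains a translate of $bn^{-k}Y$ for every $k\geq0$. As the exponents are independent, Proposition \ref{prop:comm} forces $b=0$. Likewise $c=0$, and so $ad\neq0$. By iteration $X$ contains a translate of $a^{2k}X$ for every $k\geq0$, so $|a|$ is a rational power of $m$. Likewise $|d|$ is a rational power of $n$.

If $g$ is a similarity then $|a|=|d|$, and independence gives $|a|=|d|=1$. On each coordinate $g$ is then a reflection or a translation. A translation taking a non-empty compact set into itself is trivial, and the theorem follows.\qed

\section{Non-product case: Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $F$ and $g$ be as in Theorem \ref{thm:main}, let $L=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the linear part of $g$, and let $y^*$ be given by Lemma \ref{lem:thin}.

\subsection{Reduction to homotheties}\label{sec:reduction}

\begin{Proposition}\label{prop:diagonal}
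The matrix $L$ is diagonal.
\end{Proposition}

\begin{proof}
Suppose not. As $g$ is a similarity, $|b|=|c|\neq0$. Put $E=P_2g(F)\subseteq Y$. Since $c\neq0$, the set $E$ contains a non-degenerate affine image of every horizontal slice of $F$. Each $\hF_y$ is a countable union of translates of such slices, so
\begin{equation}\label{eq:sliceE}
\dim\hF_y\leq\dim E\qquad\text{for all }y.
\end{equation}
If $j\to\infty$ and $m^jn^{-k}\to r\in(0,\infty)$, then $k-j\to\infty$ because $m>n$, and hence
\[
A^jLA^{-k}=\begin{pmatrix}a\,m^{j-k}&b\,m^jn^{-k}\\ c\,n^jm^{-k}&d\,n^{j-k}\end{pmatrix}\longrightarrow\begin{pmatrix}0&rb\\0&0\end{pmatrix}.
\]
Lemma \ref{lem:limit} therefore gives the following statement, which we use twice.
\begin{itemize}
\item[($*$)] If $j_i\to\infty$, $m^{j_i}n^{-k_i}\to r\in(0,\infty)$, $y_i\in E$ and $n^{j_i}y_i\to y\bmod1$, then $\hF_y$ contains a translate of $rbY$.
\end{itemize}

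First we prescribe $r$. By independence, every $r>0$ is the limit of a sequence $m^{j_i}n^{-k_i}$ with $j_i,k_i\to\infty$. Take any $y_i\in E$ and pass to a subsequence along which $n^{j_i}y_i$ converges modulo $1$. Then ($*$) shows that $\hF$ contains a translate of $(rbY)\times\{0\}$. By Lemma \ref{lem:dilation}, $\hF$ contains a horizontal line, and \eqref{eq:sliceE} gives $\dim E=\dim Y=1$.

Next we prescribe $y$. Since $\dim E=\dim Y$, Lemma \ref{lem:thin}(2) provides $y_i\in E$ and $j_i\to\infty$ with $n^{j_i}y_i\to y^*\bmod1$. Choose $k_i\geq0$ with $1\leq m^{j_i}n^{-k_i}<n$, and pass to a subsequence along which these numbers converge. By ($*$) and Lemma \ref{lem:thin}(1),
\begin{equation}\label{eq:YX}
\dim Y\leq\dim\hF_{y^*}<\dim X\leq1.
\end{equation}
This contradicts $\dim Y=1$.
\end{proof}

\subsection{Excluding contractions}\label{sec:contractions}

We now know that $L=\alpha\diag(\pm1,\pm1)$ for some $\alpha>0$, and $\alpha\leq1$ because $F$ has positive finite diameter. Thus $h=g^2$ is a homothety of ratio $\beta=\alpha^2\leq1$ with $h(F)\subseteq F$.

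\begin{Proposition}\label{prop:ratio}
The ratio $\beta$ equals $1$.
\end{Proposition}

\begin{proof}
Suppose that $\beta<1$. For $i\geq1$ let $l_i\geq1$ be the integer with $1\leq m^{l_i}\beta^i<m$, so that $l_i\to\infty$. The set $P_2h^i(F)\subseteq Y$ is a translate of $\beta^iY$ and has the same dimension as $Y$. By Lemma \ref{lem:thin}(2) with $p=l_i$, there are $y_i\in P_2h^i(F)$ and $j_i\geq l_i$ such that $n^{j_i}y_i\to y^*\bmod1$. Put $k_i=j_i-l_i$. The linear part of $h^i$ is the scalar $\beta^i$, and along a subsequence
\[
A^{j_i}\beta^iA^{-k_i}=m^{l_i}\beta^i\diag\big(1,(n/m)^{l_i}\big)\longrightarrow\diag(r,0)
\]
for some $r\in[1,m]$. By Lemma \ref{lem:limit} with $g_i=h^i$, the slice $\hF_{y^*}$ contains a translate of $rX$. This contradicts Lemma \ref{lem:thin}(1).
\end{proof}

Hence $L=\diag(\pm1,\pm1)$, and $g$ acts on each coordinate as a reflection or a translation. Such a translation takes the compact set $X$ or $Y$ into itself, so it is trivial. Theorem \ref{thm:main} is proved.\qed

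\section{Dependent exponents: Proof of Theorem \ref{thm:dependent}}\label{sec:dependent}

In Section \ref{sec:main}, independence was used only in the proof of Proposition \ref{prop:diagonal}, to prescribe $r$. The following lemma replaces that step.

\begin{Lemma}\label{lem:chain}
Let $g$ be an affine map with $g(F)\subseteq F$, whose linear part has second row $(c,d)$ with $cd\neq0$. If some row of $\Gamma$ has at least two elements, then $\dim Y=1$.
\end{Lemma}

\begin{proof}
Fix $(u,v),(u+e,v)\in\Gamma$ with $e>0$. We claim that for every $N\geq0$ there are $\delta\neq0$ and $z_0,\dots,z_N\in F$ such that
\begin{equation}\label{eq:chain}
1<P_2(z_i-z_{i-1})/\delta<2m\qquad(1\leq i\leq N).
\end{equation}
This is trivial for $N=0$. Given such points for $N$, take a large $k$ and put $\delta'=dn^{-k}\delta$. Choose an integer $l$ and a sign $\epsilon=\pm1$ with $1<\epsilon cem^{-l}/\delta'\leq m$. Then $m^l$ is comparable to $n^k$, so $1\leq l\leq k$ once $k$ is large. Let $\phi(z)=\sum_{s=1}^kA^{-s}\gamma_s+A^{-k}z$, where $\gamma_s\in\Gamma$, and where $\gamma_l$ is $(u,v)$ if $\epsilon=1$ and $(u+e,v)$ otherwise. Both $\phi(F)$ and $\phi(F)+(\epsilon em^{-l},0)$ lie in $F$. Hence so do the points
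\[
z_i'=g\phi(z_i)\quad(0\leq i\leq N),\qquad z'_{N+1}=g\big(\phi(z_N)+(\epsilon em^{-l},0)\big).
\]
For $1\leq i\leq N$ we have $P_2(z_i'-z_{i-1}')/\delta'=P_2(z_i-z_{i-1})/\delta+O((n/m)^k)$, while $P_2(z'_{N+1}-z'_N)=\epsilon cem^{-l}$. So for large $k$ the new points and $\delta'$ satisfy \eqref{eq:chain} for $N+1$, proving the claim.

As $Y\subseteq[0,1]$, \eqref{eq:chain} implies $N|\delta|<1$. For $N\geq1$ choose $j\geq0$ with $1\leq n^jN|\delta|<n$. The numbers $n^jP_2z_i$ lie in $Y+\ZZ$, span an interval of length more than $1$, and have consecutive gaps less than $2mn/N$. Since $N$ is arbitrary, the closed set $Y+\ZZ$ is dense, and so equals $\RR$.
\end{proof}

To prove Theorem \ref{thm:dependent}, suppose that $L$ is not diagonal, and keep the notation of Section \ref{sec:reduction}. Take any $y_i\in E$, let $j_i=i$, and choose $k_i$ with $1\leq m^{j_i}n^{-k_i}<n$. Applied along a subsequence, ($*$) gives a slice with $\dim\hF_y\geq\dim Y$, so $\dim E=\dim Y$ by \eqref{eq:sliceE}. This is all that was needed to derive \eqref{eq:YX}, which therefore still holds.

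If $d=0$, then $E\subseteq Y$ is a translate of $cX$, contradicting \eqref{eq:YX}. So $cd\neq0$. Also $\dim\hF_{y^*}\geq\dim Y>0$, so some row has at least two elements. Lemma \ref{lem:chain} now gives $\dim Y=1$, again contradicting \eqref{eq:YX}. Thus $L$ is diagonal, and Section \ref{sec:contractions} applies unchanged.\qed

\end{document}
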